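\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\title{A short proof of stability for a decentralised medium access algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\C{{\mathcal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We study a wireless network in which each node transmits with probability equal to its share of the messages in its neighbourhood. Shneer and Stolyar used fluid limits to obtain a stability condition for this network, for any finite interference graph and any arrival distributions with finite means. We derive their theorem, in full generality, from a sum-of-squares identity and the one-step Foster criterion. We also give direct proofs of their theorems on infinite networks and on symmetric multi-hop networks.
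\end{abstract}

\section{Introduction}

Nearby transmitters in a wireless network cannot use the channel at the same time. This constraint is usually described by an interference graph, in which adjacent nodes must not transmit together. A medium access algorithm has to respect the constraint and keep the queues stable, preferably using local information only.

Shneer and Stolyar \cite{SS} analysed the following algorithm. In every time slot the messages receive random priorities, and a message is sent if it outranks all others at its own node and at the adjacent nodes. Let $\N_i$ consist of node $i$ and its neighbours. When the queue lengths are $\bar x=(x_i)$, node $i$ transmits with probability
\begin{equation}\label{eq:rate}
\varphi_i(\bar x)=\frac{x_i}{\sum_{j\in\N_i}x_j}.
\end{equation}
The same rates appear in the continuous-time grid model of \cite{SBF}. The main theorem of \cite{SS} says that a finite single-hop network is stable whenever its arrival rates satisfy $\bar\lambda<\bar\varphi(\bar p)$ for some vector $\bar p$. No moments of the arrivals beyond the first are assumed.

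We know of three earlier arguments. Two are in \cite{SS}, and both go through fluid limits. One has to construct these limits, derive their differential equations, show that they leave the boundary of the orthant, and transfer their stability back to the Markov chain. The fluid limits themselves are shown to be stable either by differentiating $\max_i x_i/p_i$, or by proving that the rates \eqref{eq:rate} are $2$-fair and using a cubic Lyapunov function. The third argument \cite[Theorem 1]{SS2} applies Foster's criterion directly to the cubic function supplied by $2$-fairness. It is given for Bernoulli arrivals only; for more general arrivals, \cite{SS2} refers back to the fluid limits.

The proof given here uses no fluid limits, fairness or monotonicity. Put $\bar\nu=\bar\varphi(\bar p)$ and $w_i=p_i/\nu_i^2$. Expanding a square shows that
\begin{equation}\label{eq:key}
\sum_i w_ix_i\varphi_i(\bar x)\ \ge\ \sum_i w_ix_i\nu_i
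\end{equation}
at every state $\bar x$, including those with empty queues. It follows that the norm $(\sum_i w_ix_i^2)^{1/2}$ has a negative one-step drift outside a finite set. Since a norm is Lipschitz, first moments suffice. The complete proof consists of Section~\ref{sec:drift} and Sections~\ref{sec:identity}--\ref{sec:proof1}.

The choice of weights, and the identity that gives \eqref{eq:key} for an arbitrary graph and an arbitrary positive $\bar p$, are new as far as we know. The other ingredients have precedents. For a regular graph with equal weights, \eqref{eq:key} is proved in \cite[Section 6]{SS}, where it is used for multi-hop networks; a version on tori is \cite[Lemma 3.2]{BS}. Earlier, the Euclidean norm was used in \cite{BFS} for the fluid limits of a spatial ALOHA protocol on regular graphs. Weighted sums of squares are familiar Lyapunov functions for proportionally fair allocations \cite{BM}. Applying a drift criterion to a norm instead of its square is also standard (see, e.g., \cite{ES} for bounded increments).

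The other two theorems of \cite{SS} can be proved without fluid limits as well. For rate-stability, we apply the comparison idea of \cite[Lemma 13]{SS} directly to the growth rates of the queues. For multi-hop networks, we condense the computation of \cite[Section 6]{SS} and insert it into our drift lemma. We do not recover the auxiliary results of \cite{SS} on general monotone or utility-maximising rates.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the three theorems. Section~\ref{sec:drift} contains the drift lemma. Single-hop networks are treated in Section~\ref{sec:single} and multi-hop networks in Section~\ref{sec:multi}. Section~\ref{sec:open} lists questions that we leave aside.

{\bf Basic notation.} A bar marks a vector, as in $\bar x=(x_i)$. Inequalities between vectors, strict or not, hold in every component. We write $\R_+$ and $\Z_+$ for the non-negative reals and integers, and $\E_{\bar x}$ for expectation given the initial state $\bar x$. We set $0/0=0$.

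\section{Model and notation}\label{sec:model}

The interference graph is undirected and has finitely or countably many nodes; in the finite case their number is $N$. Every neighbourhood $\N_i$ is finite and contains $i$.

Let $X_i(k)$ be the number of messages at node $i$ at the start of slot $k=0,1,\ldots$. In each slot all messages present draw fresh independent priorities from one continuous distribution. We put $\eta_i(k)=1$ if the message of highest priority in $\N_i$ is at node $i$, in which case it is transmitted, and $\eta_i(k)=0$ otherwise. All messages in $\N_i$ are equally likely to have the highest priority. Hence, given the past, $\eta_i(k)=1$ with probability $\varphi_i(\bar X(k))$.

After the transmissions, $\xi_i(k)\in\Z_+$ new messages arrive at node $i$. The vectors $\bar\xi(k)$ are i.i.d.\ and independent of the priorities, with $\E\xi_i(k)=\lambda_i\in(0,\infty)$. The components of $\bar\xi(k)$ may be dependent.

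Write $S_i(\bar x)=\sum_{j\in\N_i}x_j$. In a finite network, for all $\bar x,\bar y\in\R_+^N$,
\begin{equation}\label{eq:basic}
S_i(\bar x)\varphi_i(\bar x)=x_i
\qquad\text{and}\qquad
\sum_i y_iS_i(\bar x)=\sum_i x_iS_i(\bar y).
\end{equation}
The first equality holds even if $S_i(\bar x)=0$, since then $x_i=0$. The second holds because $j\in\N_i$ exactly when $i\in\N_j$.

\section{Main results}\label{sec:results}

The three theorems below are Theorems 1, 4 and 5 of \cite{SS}.

\subsection{Single-hop network}

Here every transmitted message leaves the system, so that
$$
X_i(k+1)=X_i(k)+\xi_i(k)-\eta_i(k).
$$
A finite network is {\em stochastically stable} if the Markov chain $\bar X(\cdot)$ is positive recurrent. The assumptions do not force the chain to be irreducible, so we spell out the usual meaning: there is a finite set $F$ of states such that $\tau_F=\min\{k\ge1:\bar X(k)\in F\}$ has a finite mean from every initial state. For an irreducible chain this is equivalent to positive recurrence of all states; see also Remark~\ref{rem:zero}. Let
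$$
\C=\{\bar\nu:\ \bar\nu\le\bar\varphi(\bar p)\ \text{ for some }\ \bar p\in\R_+^N\}.
$$

\begin{theorem}\label{thm:main}
A finite single-hop network is stochastically stable whenever there is $\bar\nu\in\C$ with $\bar\lambda<\bar\nu$.
\end{theorem}

A network is {\em rate-stable} if, from every initial state with finite components, $X_i(k)/k\to0$ almost surely for all $i$.

\begin{theorem}\label{thm:rate}
Suppose that $\bar\lambda\le\bar\varphi(\bar p)$, where $p_i\ge c>0$ for all $i$. Then the single-hop network, finite or infinite, is rate-stable.
\end{theorem}

The statement in \cite{SS} also requires $p_i\le1$, which our proof does not use.

\subsection{Symmetric multi-hop networks}

Let the graph be finite and $(m-1)$-regular with $m\ge2$, and fix $\theta\in(0,1]$ (denoted by $1/k$ in \cite{SS}). Independently of everything else, a transmitted message leaves with probability $\theta$, and otherwise joins a uniformly chosen neighbouring node. All exogenous arrival rates equal $\theta\lambda$.

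\begin{theorem}\label{thm:multi}
This multi-hop network is stochastically stable whenever $\lambda<1/m$.
\end{theorem}

\begin{remark}\label{rem:zero}
If arrivals at different nodes are independent, one may take $F=\{\bar0\}$ in Theorems~\ref{thm:main} and~\ref{thm:multi}. Indeed, all arrival rates are below $1$, so a slot without arrivals has positive probability. The message of highest priority in the whole network is always transmitted, so $\bar 0$ is accessible from every state. Observed only on $F\cup\{\bar0\}$, the process is therefore a finite chain that reaches $\bar0$ from everywhere, and its steps have bounded mean durations. Thus $\E_{\bar x}\tau_{\{\bar0\}}<\infty$ for all $\bar x$. In particular, there is a unique stationary distribution.
\end{remark}

\section{A drift criterion}\label{sec:drift}

We use Foster's criterion \cite{Foster} in the following form, which does not require irreducibility (see \cite[Theorem 11.3.4]{MT}). Let $\bar X(\cdot)$ be a countable Markov chain, $V\ge0$ a real-valued function, $F$ a finite set and $\delta>0$. If $\E_{\bar x}V(\bar X(1))-V(\bar x)$ is finite on $F$ and at most $-\delta$ outside $F$, then $\E_{\bar x}\tau_F<\infty$ for all $\bar x$.

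Given positive weights $w_1,\ldots,w_N$, put
$$
\ip{\bar x}{\bar y}=\sum_i w_ix_iy_i,\qquad \|\bar x\|=\ip{\bar x}{\bar x}^{1/2}.
$$

\begin{lemma}\label{lem:drift}
Consider a finite single- or multi-hop network, and let $\bar\Delta=\bar X(1)-\bar X(0)$. Suppose that, for some positive weights and some $\varepsilon>0$,
$$
\ip{\bar x}{\E_{\bar x}\bar\Delta}\le-\varepsilon\|\bar x\|\qquad\text{for all }\bar x\in\Z_+^N.
$$
Then the network is stochastically stable.
\end{lemma}

{\bf Proof of Lemma \ref{lem:drift}.} For $\bar x\ne\bar0$ and any $\bar y\in\R^N$,
\begin{equation}\label{eq:norm}
\|\bar x+\bar y\|-\|\bar x\|-\frac{\ip{\bar x}{\bar y}}{\|\bar x\|}
\ \le\ \min\left\{2\|\bar y\|,\ \frac{\|\bar y\|^2}{2\|\bar x\|}\right\}.
\end{equation}
The first bound comes from the triangle and Cauchy--Schwarz inequalities. The second is a rearrangement of $2\|\bar x\|\,\|\bar x+\bar y\|\le\|\bar x\|^2+\|\bar x+\bar y\|^2$.

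At most $N$ messages are transmitted in a slot, so $\|\bar\Delta\|\le Z:=\sum_i\sqrt{w_i}\,(\xi_i(0)+N)$. The variable $Z$ is integrable, and its law does not depend on $\bar x$. Taking $\bar y=\bar\Delta$ in \eqref{eq:norm} gives
$$
\E_{\bar x}\|\bar X(1)\|-\|\bar x\|\ \le\ -\varepsilon+\E\min\left\{2Z,\ \frac{Z^2}{2\|\bar x\|}\right\}.
$$
By dominated convergence, the last term tends to $0$ as $\|\bar x\|\to\infty$. The left-hand side is therefore at most $-\varepsilon/2$ outside a finite set, and it is at most $\E Z$ everywhere. Foster's criterion applies with $V=\|\cdot\|$. \qed

\section{Single-hop network}\label{sec:single}

\subsection{An identity for the service rates}\label{sec:identity}

\begin{lemma}\label{lem:key}
Consider a finite graph. Let $\bar p>\bar0$, $\bar\nu=\bar\varphi(\bar p)$ and $w_i=p_i/\nu_i^2$. Then, for every $\bar x\in\R_+^N$,
$$
\ip{\bar x}{\bar\varphi(\bar x)-\bar\nu}=\sum_i w_iS_i(\bar x)\bigl(\varphi_i(\bar x)-\nu_i\bigr)^2\ \ge\ 0.
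$$
\end{lemma}

{\bf Proof of Lemma \ref{lem:key}.} Expand the square, using $S_i(\bar x)\varphi_i(\bar x)=x_i$ and $w_i\nu_i^2=p_i$:
$$
\sum_i w_iS_i(\bar x)\bigl(\varphi_i(\bar x)-\nu_i\bigr)^2
=\ip{\bar x}{\bar\varphi(\bar x)}-2\ip{\bar x}{\bar\nu}+\sum_i p_iS_i(\bar x).
$$
By \eqref{eq:basic}, the last sum equals $\sum_i x_iS_i(\bar p)$. This is $\ip{\bar x}{\bar\nu}$, because $S_i(\bar p)=p_i/\nu_i=w_i\nu_i$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

Increasing $\bar\nu$ if necessary, we may assume that $\bar\lambda<\bar\nu=\bar\varphi(\bar p)$. Every $\nu_i$ is then positive, and hence so is every $p_i$. Take $w_i=p_i/\nu_i^2$ and $\varepsilon=\min_i\sqrt{w_i}\,(\nu_i-\lambda_i)>0$. By Lemma~\ref{lem:key},
$$
\ip{\bar x}{\E_{\bar x}\bar\Delta}
=\ip{\bar x}{\bar\lambda-\bar\varphi(\bar x)}
\le\ip{\bar x}{\bar\lambda-\bar\nu}
\le-\varepsilon\sum_i\sqrt{w_i}\,x_i
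\le-\varepsilon\|\bar x\|.
$$
Lemma~\ref{lem:drift} completes the proof. \qed

\begin{remark}
Only the marginal transmission probabilities were used, so the joint law of the $\eta_i(k)$ is irrelevant. The proof also covers the continuous-time model with Poisson arrivals and departure rates $\varphi_i$. After uniformisation, that chain has bounded increments whose mean is a fixed positive multiple of $\bar\lambda-\bar\varphi(\bar x)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:rate}}

Let
$$
M_i(n)=\sum_{k<n}\bigl(\xi_i(k)-\lambda_i\bigr)-\sum_{k<n}\bigl(\eta_i(k)-\varphi_i(\bar X(k))\bigr),
$$
so that, for $\ell\le n$,
\begin{equation}\label{eq:path}
X_i(n)=X_i(\ell)+\sum_{k=\ell}^{n-1}\bigl(\lambda_i-\varphi_i(\bar X(k))\bigr)+M_i(n)-M_i(\ell).
\end{equation}
The first sum in $M_i(n)$ has centred i.i.d.\ terms, and the second is a martingale with bounded increments. By the corresponding strong laws, almost surely $M_i(n)=o(n)$ for every $i$. Fix such an outcome and put
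$$
a=\sup_i\ \limsup_{n\to\infty}\frac{X_i(n)}{p_in}.
$$
Since $\lambda_i\le1$, equation \eqref{eq:path} with $\ell=0$ gives $a\le1/c$. We have to show that $a=0$.

Suppose that $a>0$. Choose $0<u<a<v$ with $u$ and $v$ so close to $a$ that $1-u/v\le cu$. Fix a node $i$. As $\N_i$ is finite, there is $k_0\ge1$ such that $X_j(k)\le vp_jk$ for all $j\in\N_i$ and $k\ge k_0$. If $k\ge k_0$ and $X_i(k)>up_ik$, then $\varphi_i(\bar X(k))\ge(u/v)\varphi_i(\bar p)\ge(u/v)\lambda_i$, and hence
\begin{equation}\label{eq:slope}
\lambda_i-\varphi_i(\bar X(k))\le1-u/v\le up_i.
\end{equation}
Given $n\ge k_0$, let $\ell$ be the last time $k\in[k_0,n]$ with $X_i(k)\le up_ik$, or $\ell=k_0$ if there is none. In either case $X_i(\ell)\le up_i\ell+X_i(k_0)$. In the sum in \eqref{eq:path}, the term with $k=\ell$ is at most $1$, and all later terms obey \eqref{eq:slope}. Therefore
$$
X_i(n)\le up_in+X_i(k_0)+1+2\max_{k\le n}|M_i(k)|=up_in+o(n).
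$$
This holds for every $i$ with the same $u$, so $a\le u$, a contradiction. \qed

\section{Symmetric multi-hop networks: Proof of Theorem \ref{thm:multi}}\label{sec:multi}

Write $\bar\varphi=\bar\varphi(\bar x)$, and let $b=(1-\theta)/(m-1)$ be the probability that a transmitted message moves to a given neighbour. Then
$$
\E_{\bar x}\Delta_i=\theta\lambda-(1+b)\varphi_i+bS_i(\bar\varphi).
$$
For $\bar p=(1,\ldots,1)$ we have $\nu_i=1/m$ and equal weights, so Lemma~\ref{lem:key} gives $\sum_i x_i\varphi_i\ge\frac1m\sum_i x_i$. By \eqref{eq:basic}, $\sum_i x_iS_i(\bar\varphi)=\sum_i\varphi_iS_i(\bar x)=\sum_i x_i$. Hence
$$
\sum_i x_i\,\E_{\bar x}\Delta_i\le\left(\theta\lambda-\frac{1+b}{m}+b\right)\sum_i x_i
=-\theta\left(\frac1m-\lambda\right)\sum_i x_i.
$$
Lemma~\ref{lem:drift} applies with unit weights and $\varepsilon=\theta(1/m-\lambda)$. \qed

\section{Open problems}\label{sec:open}

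We have not addressed the two conjectures in \cite{SS}: transience when $\bar\lambda$ is strictly outside $\C$, and stability for $\lambda<1/3$ on a circle with one-directional routing. Our proof suggests a further question. In the single-hop case, suitable weights remove the need for a regular graph and equal arrival rates. It would be interesting to know for which routing matrices the same is true in the multi-hop case.

\end{document}
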